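\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{A Short Proof of the Classification of Wormhole Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Negrete's classification of the cyclic quotient surface singularities with more than one extremal P-resolution. When a chord sweeps across a triangulated polygon with two ears, the sum of two labels is conserved, and this yields all the linear relations of the classification. Their consistency comes down to a parity count. As an application, we recover the Hacking--Tevelev--Urz\'ua bound on the number of extremal P-resolutions by combining six of the relations.
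\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Koll\'ar and Shepherd-Barron \cite{KSB}, the components of the deformation space of a cyclic quotient singularity $\frac1\Delta(1,\Omega)$ are indexed by its P-resolutions. Christophersen \cite{C} and Stevens \cite{S} encoded these by zero continued fractions, or equivalently by triangulated polygons. The extremal P-resolutions are the ones that occur in the flips studied by Hacking, Tevelev and Urz\'ua, who showed that a singularity has at most two of them \cite[Theorem 4.3]{HTU}. Urz\'ua and Vilches \cite{UV} named those with two \emph{wormhole singularities}. Urz\'ua asked for their classification \cite[Open problem 8]{U}, and Negrete \cite{N} obtained it.

The classification concerns \emph{accordions}, the triangulations with exactly two ears. An accordion has $n$ \emph{weights}, which are the vertices lying in at least three triangles. The $i$-th weight lies in $x_i$ triangles, and $y_i$ vertices separate it from the next weight. For $0\le m\le n-1$ consider the system
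\begin{equation}\label{eq:S}
S_m\colon\quad y_i=x_{m-i}-k^{(m)}_i\quad(i\in\Z/n),
\qquad
k^{(m)}_i=\begin{cases}1&\text{if } m-i\equiv i \text{ or } i+1 \pmod n,\\ 3&\text{otherwise.}\end{cases}
\end{equation}
This is the system $S_m$ of \cite{N}, written without reference to the parity of $n$ (Remark \ref{rem:E}).

The proof in \cite{N} is the only earlier one we know. It sorts weights into two kinds, rebuilds an accordion from the diagonals at one weight by an induction for each kind, and attaches linear relations to an auxiliary graph. It then decides consistency through eight congruences, four for each parity of $n$, together with some degenerate cases. Our proof has two steps.
\begin{enumerate}
\item Sweep a chord from one ear to the other. While it turns about the $j$-th weight, its other end crosses the $i$-th gap between weights, and \emph{$i+j$ never changes modulo $n$}. This lists all accordions and gives $S_m$, including the positions where $k_i^{(m)}=1$ (Lemma \ref{lem:sweep}).
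\item Modulo $d=\gcd(n,m)$, the exceptional positions of $S_0$ and $S_m$ can only be $0$ and $\fl{d/2}$. Consistency is decided by counting how often each occurs.
\end{enumerate}

The first statement below is the main theorem of \cite{N}, with a shorter consistency criterion. The terminology is recalled in Section 2.

\begin{theorem}[= Theorem \ref{thm:main}]
An accordion with a standard frame and $n\ge2$ weights of indices $x_1,\dots,x_n$ is a basic wormhole triangulation if and only if these indices satisfy $S_0\cup S_m$ for some $1\le m\le n-1$. With $d=\gcd(n,m)$, the system $S_0\cup S_m$ has solutions if and only if $d=1$ or $n/d$ is odd. They then form an explicit family with $d$ parameters.
\end{theorem}

The other results of \cite{N} follow quickly.

\begin{corollary}[= Corollary \ref{cor:all}]
All wormhole singularities arise from these solutions, or from the two triangulations of a square, by a change of frame or by blow-ups.
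\end{corollary}

\begin{theorem}[= Theorem \ref{thm:two}]
No cyclic quotient singularity has three extremal P-resolutions.
\end{theorem}

We use no result of \cite{N}, but we keep its formulation in terms of $x$, $y$ and $S_m$, and its method of solving a recurrence along the orbits of a rotation. Describing a two-eared triangulation by its path of triangles is standard; see for example \cite{AR}. The symmetry expressed by $S_m$ is a form of Riemenschneider's duality \cite{R}. It already underlies \cite[\S4.2]{HTU} and \cite[\S2]{UV}, where the bound of two is proved with roots of unity. Lemma \ref{lem:ears} and the reduction by cutting off ears also come from those two papers. Our contribution is the derivation through the conserved sum, the parity count, and the identity \eqref{eq:six}.

\subsubsection*{Summary of contents}
Section 2 translates the problem into the language of polygons. Section 3 contains the proofs, and Section 4 gives examples.

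\section{Preliminaries on wormhole singularities and triangulations}

Let $0<\Omega<\Delta$ be coprime. The \emph{dual chain} of $\frac1\Delta(1,\Omega)$ is the unique expansion
\[
\frac{\Delta}{\Delta-\Omega}=[a_1,\dots,a_s]=a_1-\frac1{[a_2,\dots,a_s]},\qquad a_i\ge2 .
\]
Every chain of integers $a_i\ge2$ occurs, and reversing the chain gives an isomorphic singularity. For positive integers $b_i$, the notation $[b_1,\dots,b_s]=0$ includes the requirement that $[b_i,\dots,b_s]>0$ for $i\ge2$.

An \emph{extremal P-resolution} is a partial resolution with exceptional locus $\mathbb P^1$ and relatively ample canonical class, whose singularities all have the form $\frac1{r^2}(1,ra-1)$ with $\gcd(r,a)=1$. A \emph{wormhole singularity} is a cyclic quotient singularity with at least two of them.

Let $P_0,\dots,P_s$, with $s\geq 2$, be the vertices of a convex polygon in counterclockwise order. In a triangulation, the \emph{index} $b_i$ of $P_i$ is the number of triangles containing it. The choice of $P_0$ is the \emph{frame}, and $b_0$ is the \emph{hidden index}. We write $[b_1,\dots,b_s\mid b_0]$ for the framed triangulation. We quote two results, which serve only to pass from singularities to polygons.

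\begin{proposition}[{\cite[Proposition 4.1]{HTU}}]\label{prop:HTU}
The extremal P-resolutions of the singularity with dual chain $[a_1,\dots,a_s]$ correspond bijectively to the pairs $1\le\alpha<\beta\le s$ with
$[a_1,\dots,a_\alpha-1,\dots,a_\beta-1,\dots,a_s]=0$.
\end{proposition}

\begin{proposition}[{\cite{C,S}; see \cite[\S2.2]{UV}}]\label{prop:CS}
We have $[b_1,\dots,b_s]=0$ exactly when $b_1,\dots,b_s$ are the indices of $P_1,\dots,P_s$ in some triangulation of $P_0\cdots P_s$.
\end{proposition}

An \emph{ear} is a vertex of index $1$, and a \emph{weight} is a vertex of index at least $3$. An \emph{accordion} is a triangulation with exactly two ears. A frame of an accordion is \emph{standard} if $P_0$ is a weight and $P_1$ is an ear.

We recall some elementary facts. There are $s-1$ triangles, so the indices add up to $3(s-1)$. Joining triangles that share a diagonal gives a tree. If $s\ge3$, its leaves are the triangles containing an ear, one ear each. So there are at least two ears, and no two are adjacent. Cutting off an ear deletes a $1$ and lowers both neighbouring indices by one. By induction, a triangulation is therefore determined by its indices.

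\begin{definition}
A \emph{cycle} is a sequence $(a_0,\dots,a_s)$ of integers placed at $P_0,\dots,P_s$. A \emph{decomposition of the cycle} is a triangulation whose indices are obtained by lowering two different entries by one. A \emph{decomposition of a dual chain} $[a_1,\dots,a_s]$ is a decomposition of the cycle with $a_0=3s-1-\sum_{i\ge1}a_i$ in which $a_0$ is not lowered.
\end{definition}

This value of $a_0$ is the hidden index forced by the sum of the indices. By Propositions \ref{prop:HTU} and \ref{prop:CS}, extremal P-resolutions thus correspond bijectively to decompositions of the dual chain.

\begin{definition}[\cite{N}]
A wormhole singularity is \emph{basic} if $a_0>1$. The decompositions of its dual chain are then called \emph{basic wormhole triangulations}, and each is a \emph{companion} of the others.
\end{definition}

\begin{lemma}\label{lem:ears}
If all entries of a cycle are at least $2$, its decompositions are exactly the accordions whose indices give the cycle when both $1$'s are replaced by $2$'s.
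\end{lemma}

\begin{proof}
In a decomposition, only the two lowered entries can be ears. Every triangulation has at least two ears, so both are. The converse is clear.
\end{proof}

\section{Proof of the classification}

Consider an accordion with $n\ge2$ weights, framed at a weight. Label the weights $w_i$, $i\in\Z/n$, counterclockwise with $w_0=w_n=P_0$, and let $x_i$ be the index of $w_i$. The \emph{gap} $G_i$ is the boundary arc running counterclockwise from $w_i$ to $w_{i+1}$. Let $y_i$ be the number of its interior vertices.

\begin{remark}\label{rem:E}
Let $E_m=\{i\in\Z/n: k_i^{(m)}=1\}$. An integer $0\le i\le n-1$ lies in $E_m$ exactly when one of $2i,\,2i+1$ equals $m$ or $m+n$. Hence
\begin{equation}\label{eq:E}
E_m=\bigl\{\fl{m/2},\ \fl{(m+n)/2}\bigr\},
\end{equation}
a set of two elements because $n\ge2$. The second element is $\frac n2+\fl{\frac m2}$ for even $n$, and $\frac{n-1}2+\ce{\frac m2}$ for odd $n$. So our constants are those of \cite[Theorem 3.20]{N}.
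\end{remark}

\begin{lemma}\label{lem:sweep}
Let $n\ge2$ and let $x_1,\dots,x_n\ge3$ be integers. There are exactly $n$ accordions framed at a weight whose weights $w_1,\dots,w_n$ have these indices. They can be numbered $\cP^0_x,\dots,\cP^{n-1}_x$ so that $\cP^m_x$ satisfies $S_m$, and so that the frame of $\cP^m_x$ is standard exactly when $m=0$.
\end{lemma}

\begin{proof}
\emph{The sweep.} Let $e,e'$ be the ears of an accordion. Its tree of triangles has two leaves, so it is a path. Move a chord along this path, from the diagonal cutting off $e$ to the diagonal cutting off $e'$. Each step crosses one triangle: one end of the chord, the \emph{pivot}, stays fixed, and the other advances along a side of the polygon. One end only ever moves counterclockwise ($+$), and the other only clockwise ($-$). This gives a word in $+$ and $-$. Conversely, by gluing on one triangle at a time, every word determines an accordion with a chosen ear.

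A vertex other than $e,e'$ lies in the triangle just before the chord reaches it, in the triangle just after its last position on the chord, and in one more triangle for each step at which it is the pivot. So the weights correspond to the maximal runs of equal letters, and the run with pivot $w_j$ has length $x_j-2$.

During a run that is neither first nor last, the moving end travels from the previous pivot to the next one and passes no other weight. It therefore crosses exactly one gap. The same holds for the first and last runs if we add to their routes the two sides at $e$ and at $e'$, respectively. In these two cases the pivot is an endpoint of the gap. Every side is used once, so each gap belongs to exactly one run. Label a run $(i,j)$ if its gap is $G_i$ and its pivot is $w_j$. Counting the $y_i+1$ sides of $G_i$ gives
\begin{equation}\label{eq:count}
\begin{aligned}
y_i&=x_j-1\ \text{ and }\ j\in\{i,i+1\} &&\text{for the first and last runs},\\
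y_i&=x_j-3 &&\text{for the other runs}.
\end{aligned}
\end{equation}

\emph{The conserved sum.} Take a run $(i,j)$ other than the last. If its letter is $+$, the moving end stops at $w_{i+1}$, which becomes the pivot, and the other end leaves $w_j$ clockwise into $G_{j-1}$. If its letter is $-$, the moving end stops at $w_i$, and the other end leaves $w_j$ counterclockwise into $G_j$. So the next label is given by
\begin{equation}\label{eq:rule}
(i,j)\overset{+}{\longmapsto}(j-1,\,i+1),\qquad (i,j)\overset{-}{\longmapsto}(j,\,i).
\end{equation}
Hence $i+j$ has the same residue $m\in\{0,\dots,n-1\}$ for all runs. Call $m$ the \emph{type} of the accordion. Sweeping from $e'$ gives the same labels in reverse order, so the type does not depend on the chosen ear. By \eqref{eq:count}, the gaps containing the ears are indexed by the two elements of $E_m$, and \eqref{eq:count} is the system $S_m$.

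\emph{Each type occurs once.} Sweep an accordion of type $m$ from its ear in $G_{\fl{m/2}}$. The first label is $(\fl{m/2},\ce{m/2})$. So the first letter is $+$ if $m$ is even, when the ear follows the pivot, and $-$ if $m$ is odd, when the ear precedes it. Conversely, any word with $n$ runs and this first letter gives an accordion of type $m$ once its first pivot is named $w_{\ce{m/2}}$. By \eqref{eq:rule}, the order in which the weights serve as pivots does not depend on the lengths of the runs. Exactly one choice of lengths therefore gives the indices $x$, and this defines $\cP^m_x$. Finally, the frame is standard exactly when one of the two sweeps starts with the label $(0,0)$, that is, when $m=0$.
\end{proof}

\begin{remark}
The sweep is the recursive construction by which accordions are defined in \cite{N}. In $\cP^m_x$ the diagonals from $w_n$ end in $G_m$, so $\cP^m_x$ is the triangulation obtained there by an $m$-coherent rotation of diagonals.
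\end{remark}

\begin{theorem}[{cf.\ \cite[Theorems 1.1 and 3.20]{N}}]\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item Let $\cP$ be an accordion with a standard frame and weights of indices $x=(x_1,\dots,x_n)$. Then $\cP=\cP^0_x$. It is a basic wormhole triangulation if and only if, for some $1\le m\le n-1$, the system $S_0\cup S_m$ has a solution with this $x$. Its companions are exactly the $\cP^m_x$ for these $m$.

\item Let $1\le m\le n-1$ and $d=\gcd(n,m)$. As a system in $x$ and $y$, $S_0\cup S_m$ is consistent if and only if $d=1$ or $n/d$ is odd. Equivalently, it is inconsistent if and only if $d$ divides neither of the numbers
\begin{equation}\label{eq:old}
n-\fl{\tfrac m2},\ \ \tfrac n2-\fl{\tfrac m2}\quad(n\text{ even}),
\qquad
n-\ce{\tfrac m2},\ \ \tfrac{n-1}2-\fl{\tfrac m2}\quad(n\text{ odd}).
\end{equation}

\item If the system is consistent, then $x_1,\dots,x_d$ are free parameters, the other $x_j$ are given by
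\begin{equation}\label{eq:sol}
x_{i+\ell m}=x_i-\sum_{r=0}^{\ell-1}\bigl(k^{(0)}_{-i-rm}-k^{(m)}_{-i-rm}\bigr)
\qquad(1\le i\le d,\ \ 1\le \ell\le n/d),
\end{equation}
and $y$ is given by $S_0$. Every integer solution with all $x_j\ge3$ gives a basic wormhole triangulation $\cP^0_x$ with companion $\cP^m_x$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sweep}, $\cP=\cP^0_x$ and its gaps are given by $S_0$. By Lemma \ref{lem:ears}, $\cP$ is a decomposition of exactly one dual chain. The other decompositions of that chain are the other accordions having weights at the same vertices with the same indices, that is, having the same $x$ and $y$. By Lemma \ref{lem:sweep}, the other accordions with the same $x$ are the $\cP^m_x$ with $1\le m\le n-1$, and $\cP^m_x$ has the same $y$ exactly when $S_m$ holds. This proves (1) and the last assertion of (3).

Eliminating $y$ from $S_0\cup S_m$ leaves the recurrence
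\[
x_{j+m}=x_j-\bigl(k^{(0)}_{-j}-k^{(m)}_{-j}\bigr)\qquad(j\in\Z/n).
\]
The orbits of $j\mapsto j+m$ are the residue classes modulo $d$, and iterating the recurrence gives \eqref{eq:sol}. The only remaining condition is that the increments add up to zero around each orbit. It does not involve $x_1,\dots,x_d$, which proves (3). It says that every class modulo $d$ contains as many elements of $E_0$ as of $E_m$.

For $d=1$ this holds. Let $d>1$. Modulo $d$, the number $\fl{cd/2}$ is $0$ for even $c$, and is $\fl{d/2}\not\equiv0$ for odd $c$. By \eqref{eq:E}, the condition is therefore that the pairs
\[
\Bigl(0,\ \frac nd\Bigr)\qquad\text{and}\qquad\Bigl(\frac md,\ \frac md+\frac nd\Bigr)
\]
contain equally many odd numbers. If $n/d$ is odd, each contains one. If $n/d$ is even, then $m/d$ is odd, so the first contains none and the second two. This proves the criterion in (2).

It remains to compare it with \eqref{eq:old}. For either parity of $n$, those numbers are roundings of $(2n-m)/2$ and $(n-m)/2$. For $d>1$, a rounding of $cd/2$ is divisible by $d$ exactly when $c$ is even. So $d$ divides neither number exactly when $d>1$ and both $(2n-m)/d$ and $(n-m)/d$ are odd. This means that $d>1$ and $n/d$ is even.
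\end{proof}

This completes the proof of the main theorem, and we turn to its consequences. A \emph{blow-up} of a cycle replaces two neighbouring entries $u,v$ by $u+1,1,v+1$. Gluing on an ear gives a bijection from the decompositions of a cycle to those of its blow-up, because the new entry $1$ cannot be lowered and so is always an ear. We write $2^{y}$ for a string of $y$ twos.

\begin{corollary}\label{cor:all}
Up to reversal, the dual chains of wormhole singularities are exactly the outputs of the following procedure.
\begin{itemize}
\item \textbf{Step I.} Take an integer solution of some $S_0\cup S_m$, with $1\le m\le n-1$ and all $x_i\ge3$, and form the cycle $(x_1,2^{y_1},\dots,x_n,2^{y_n})$ with its decompositions $\cP^0_x$ and $\cP^m_x$. Alternatively, take $(2,2,2,2)$ with the two triangulations of the square.
\item \textbf{Step II.} Do one of the following.
\begin{enumerate}
\item[(a)] Delete an entry that is an ear of neither triangulation.
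\item[(b)] Blow up once anywhere, then zero or more times next to the current entry $1$, and finally delete the $1$.
\end{enumerate}
\end{itemize}
Option {\rm(a)} gives the basic wormhole singularities. Framing the two triangulations at the deleted entry gives all basic wormhole triangulations, up to reflection.
\end{corollary}

\begin{proof}
Every output has entries at least $2$ and has at least two decompositions. Conversely, close up the dual chain of a wormhole singularity to a cycle by adding $a_0$.

If $a_0=1$, this cycle is a blow-up of $(a_1-1,a_2,\dots,a_{s-1},a_s-1)$. The shorter cycle also has at least two decompositions, so it has at least four entries. Only its neighbouring entries $a_1-1$ and $a_s-1$ can equal $1$. They cannot both do so, since ears are not adjacent. Repeating, we reach a cycle $C$ with all entries at least $2$, from which the chain is obtained by (b). If $a_0>1$, let $C$ be the original cycle; the chain is obtained from it as in (a).

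Take two decompositions of $C$ that come from the chain. By Lemma \ref{lem:ears}, they are accordions with the same weights, say $n$ of them. If $n=0$, the word of the sweep is empty and $C=(2,2,2,2)$. If $n=1$, the word is a single run, so both accordions are the fan at the weight, which is impossible. If $n\ge2$, frame the first accordion at the first pivot of a sweep. After a reflection if necessary, this frame is standard, and Theorem \ref{thm:main}(1) applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{HTU}}]\label{thm:two}
No cyclic quotient singularity has three extremal P-resolutions.
\end{theorem}

\begin{proof}
Otherwise the cycle $C$ in the previous proof has three decompositions. A square has only two triangulations, so $n\ge2$. By Lemma \ref{lem:sweep}, some $(x,y)$ satisfies $S_{m_1}$, $S_{m_2}$ and $S_{m_3}$ with $0\le m_1<m_2<m_3<n$.

Put $\varepsilon(t)=1$ if $t\equiv0$ or $1\pmod n$, and $\varepsilon(t)=0$ otherwise. Then $S_m$ says that $y_i-x_j=2\varepsilon(j-i)-3$ whenever $i+j\equiv m$. For any integer $u$, the sum
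\[
\sum_{\nu\in\Z/3}\bigl(y_{u-m_\nu}-x_{m_\nu+m_{\nu\pm1}-u}\bigr)
\]
is the same for both signs. Evaluating its terms by $S_{m_{\nu\pm1}}$ gives
\begin{equation}\label{eq:six}
\varepsilon(t+p)+\varepsilon(t+q)+\varepsilon(t+r)=\varepsilon(t-p)+\varepsilon(t-q)+\varepsilon(t-r),
\end{equation}
where $t\equiv m_1+m_2+m_3-2u\pmod n$ and $(p,q,r)=(m_2-m_1,\ m_3-m_2,\ n+m_1-m_3)$.

The numbers $p,q,r$ are positive with sum $n$, and we rename them so that $p\le q\le r$. Choose $u$ so that we may take $t=p$. If this is impossible, then $n$ is even and we may take $t=p+1$. In both cases the right side of \eqref{eq:six} is positive. The arguments on the left lie between $2$ and $p+1+r\le n$, so one of them equals $n$. This forces $t=p+1$ and $q=1$. Thus $p=q=1$, $t=2$, and $n\ge4$ is even. The right side is now at least $2$, while the left side is $2\varepsilon(3)+\varepsilon(n)=1$, a contradiction.
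\end{proof}

\section{Examples}

\begin{example}[At most eight weights]
By Theorem \ref{thm:main}(2), the only inconsistent systems with $n\le8$ are those with
\[
(n,m)=(4,2),\ (6,3),\ (8,2),\ (8,4),\ (8,6).
\]
The pairs $(6,2)$ and $(6,4)$ give families with two parameters, and all other pairs give one parameter. For $(5,3)$ we have $E_0=\{0,2\}$ and $E_3=\{1,4\}$. Formula \eqref{eq:sol} gives $x=(t,t-4,t-2,t-2,t-4)$, in agreement with \cite[\S4]{N}.
\end{example}

\begin{example}[A family with two parameters]
For $(n,m)=(6,2)$ we have $E_0=\{0,3\}$ and $E_2=\{1,4\}$, and the solutions are $x=(u,v+2,u,v,u+2,v)$ with $u,v\ge3$. For $u=4$ and $v=3$, rule \eqref{eq:rule} gives the following sweeps, both starting with $+$.
\[
\begin{array}{c|c|c}
 &\text{labels }(i,j)&\text{run lengths }x_j-2\\ \hline
\cP^0_x&(0,0),(5,1),(1,5),(4,2),(2,4),(3,3)&1,2,4,3,1,2\\
\cP^2_x&(1,1),(0,2),(2,0),(5,3),(3,5),(4,4)&2,3,1,2,4,1
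\end{array}
\]
The resulting companions are
\begin{align*}
\cP^0_x&=[1,2,4,2,2,2,5,4,1,2,2,3,2,2,6,2\mid3],\\
\cP^2_x&=[2,2,4,1,2,2,5,4,2,2,2,3,1,2,6,2\mid3].
\end{align*}
In their mirror images no ear follows a weight, so neither mirror image has a standard frame. This is why Corollary \ref{cor:all} is stated up to reversal.
\end{example}

\end{document}
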